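\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\K{{\mathcal K}}
\def\F{{\mathcal F}}
\def\phi{\varphi}
\def\eps{\varepsilon}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[The Morera condition on tangent lines]
{The Morera condition on tangent lines and the holomorphic extension from convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $D\subset\C^n$ be a bounded convex domain with smooth boundary. A function $f$ on $\partial D$ satisfies the Morera condition along a complex line $L$ if
\begin{equation}\label{morera}
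\int_{L\cap\partial D}f\eta=0
\end{equation}
for the $(1,0)$-forms $\eta$ with constant coefficients. This is one scalar equation, whereas the holomorphic extension of $f$ into $L\cap D$ amounts to infinitely many. Stout \cite{S} shows that a continuous function which extends into all the sections $L\cap D$ extends into $D$. Globevnik and Stout \cite{GS} show that \eqref{morera} for all lines is already enough.

The main question in the subject is how many lines can be discarded. Let $D_2\subset\subset D_1$ be convex domains and let $f$ be given on $\partial D_1$. It suffices that $f$ extend along the lines which meet $D_2$ (Agranovsky and Semenov \cite{AS}) or, for concentric balls, along the lines tangent to $\partial D_2$ (Rudin \cite{R}). Globevnik and Stout conjecture that extension along the tangent lines suffices for all convex pairs. Dinh \cite{D} proves this for $C^1$ functions when the sections of $\partial D_1$ are not ``almost real analytic''. Baracco, Tumanov and Zampieri \cite{BTZ} prove it with the extremal discs of $D_1$ in place of lines, and thus for lines when $D_1$ is a ball. Agranovsky \cite{A1,A2} proves it for real analytic data.

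All these results on tangent lines assume holomorphic extension into the sections. Much less is known if we only assume \eqref{morera}. In $\C^2$ the conclusion then fails for concentric balls with exceptional ratios of the radii \cite{GS}. In $\C^n$, $n\ge3$, it holds for all concentric balls, by a theorem of Berenstein, Chang, Pascuas and Zalcman \cite{BCPZ}. The proof rests on spherical harmonics, and we know of no earlier result for another pair of domains.

In this paper we show that the phenomenon found in \cite{BCPZ} does not depend on symmetry. For $n\ge3$, smooth strongly convex domains, and smooth $f$, we prove that the single condition \eqref{morera} on the tangent lines implies holomorphic extension whenever $\partial D_2$ is not real algebraic, or $\partial D_1$ is nowhere real algebraic (Theorem~\ref{main}). The same holds if either domain is a ball, the other being arbitrary, and if $\partial D_1$ is algebraic of low degree compared with $\sqrt n$. We do not settle the remaining algebraic cases (cf. Remark~\ref{open}).

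As in \cite{T,BTZ}, we add variables and obtain a CR function on a larger manifold. Here the new variable is the direction of the line. Since $f$ has no extension into the sections, we use its Cauchy transform. The Morera condition makes the conjugate of this transform a CR function of the direction of the tangent line, and for $n\ge3$ the Hartogs--Bochner theorem extends it to all lines which meet $D_2$. If $f$ is not CR, then outside $D_1$ the extension is a sum of two shock waves, one produced by each boundary. Lie's converse of Abel's theorem allows us to separate the two waves and follow them to the hyperplane at infinity. This forces the Segre varieties of the boundaries to be algebraic.

The relations between moments that we use go back to John's equations. The shock wave equation appears in boundary problems in the work of Dolbeault and Henkin \cite{DH}, and the uniqueness of shock wave decompositions is studied by Henkin and Michel \cite{HM}. Recovering $\bar z_1$ as a quotient of two derivatives is an idea of Dinh \cite{D}. The averaging in Lemma~\ref{layer} is modeled on the Bochner--Martinelli method (see \cite{KM}), and Lemma~\ref{segre} is in the spirit of Webster \cite{W}.

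\section{The Cauchy transform along lines}
Throughout, $n\ge3$ and smooth means $C^\infty$. The domains $D_2\subset\subset D_1$ are bounded and strongly convex: they have smooth defining functions $\rho_2,\rho_1$ on $\C^n$ with positive definite real Hessian. We fix a smooth function $f$ on $\partial D_1$ which satisfies \eqref{morera} for all complex lines tangent to $\partial D_2$.

Let $G$ be the Grassmannian of lines in $\PP^n$, and let $M$ be the manifold of pairs $(z,L)$ with $z\in L$. We embed $M$ in $\PP^n\times G$ by $(z,L)\mapsto(z,\ell)$, where $\ell=\bar L$ is the conjugate line. We write $z=(z_1,z')$ and mostly use the chart
$$
L=\{(t,at+b)\},\qquad \ell=\{(w,\alpha w+\beta)\},\qquad \alpha=\bar a,\quad\beta=\bar b,
$$
where $a,b\in\C^{n-1}$ have components indexed by $j=2,\dots,n$. Thus $M$ has the coordinates $(t,a,b)$ and the equation $\beta=\bar z'-\alpha\bar z_1$. A function on $M$ is CR if it is annihilated by
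$$
\partial_{\bar t}\quad\text{and}\quad X_j=\partial_{a_j}-t\partial_{b_j}.
$$
This means that it is holomorphic along each line and, for fixed $z$, antiholomorphic in the direction of $L$.

The manifold $M$ is generic and projectively homogeneous. Its Levi form at the origin, $(z_1,\alpha)\mapsto\alpha\bar z_1$, maps onto the normal space. Hence, by the Boggess--Polking theorem \cite{BP}, {\em a smooth CR function on an open subset of $M$ extends holomorphically to a neighborhood in $\PP^n\times G$}. We denote the extension by the same letter. The fields $\partial_{\alpha_j},\partial_{\beta_j}$ on $M$ commute with $\partial_{\bar t},X_k$ and annihilate $z$. So on CR functions they agree with the corresponding derivatives of the extension.

Among the pairs $(z,L)$ with $L\cap D_2\ne\emptyset$ we distinguish the connected sets
$$
M^+=\{z\in\bar D_1\setminus D_2\},\quad M^-=\{z\in\PP^n\setminus D_1\},\quad M_i=\{z\in\partial D_i\}.
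$$
A smooth CR function on $M^\pm$ which vanishes on an open part of $M_1$ or $M_2$ vanishes along an open set of lines, and hence identically. We refer to this as boundary uniqueness.

\begin{Pro}\label{Phi}
There are CR functions $\Phi^\pm$ on $M^\pm$, smooth up to $M_1$ and $M_2$, and a smooth function $f_2$ on $\partial D_2$, such that
$$
\Phi^+-\Phi^-=f(z)\ \text{ on }M_1,\qquad\Phi^+=f_2(z)\ \text{ on }M_2,\qquad\Phi^-=O(|z|^{-2}).
$$
\end{Pro}
\begin{proof}
For $L$ meeting $D_1$ and $z\in L\setminus\partial D_1$ we put
$$
C(z,L)=\frac1{2\pi i}\int_{L\cap\partial D_1}\frac{f(s,as+b)\,ds}{s-t},\qquad
R(a,b)=\frac1{2\pi i}\int_{L\cap\partial D_1}f(s,as+b)\,ds.
$$
The function $C$ does not depend on the chart. It is smooth up to $\partial D_1$ from both sides and has the jump $f$. Let $\chi$ be the characteristic function of $D_1$, and extend $f$ smoothly. If $\psi$ is holomorphic near the curve of integration, then
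$$
\frac1{2\pi i}\int f\psi\,ds=-\frac1\pi\int_\C\psi(s)\,\big[f(\chi_{\bar z_1}+\bar a\cdot\chi_{\bar z'})\big](s,as+b)\,dA(s).
$$
By smoothing $\chi$, we see that the $a_j$-derivative of this integral is the $b_j$-derivative of the same integral with $s\psi$ in place of $\psi$. For $\psi=1/(s-t)$ this gives $X_jC=R_{b_j}$.

Let $r(a,b)$ be the minimum of $\rho_2$ on $L$, attained at the point $p$. Then $r$ is smooth, and $r=0$ is the equation of the tangent lines. We have $r_b=\partial_{z'}\rho_2(p)$, which is nonzero when $r=0$, and $r_a=p_1r_b$. Since $R$ vanishes where $r$ does, along the tangent lines we have, for a scalar $\lambda$,
\begin{equation}\label{XC}
X_jC=\lambda\,\partial_{z_j}\rho_2(p),\qquad X_jr=(p_1-t)\,\partial_{z_j}\rho_2(p).
\end{equation}

For $z\notin\bar D_2$, let $U_z\subset\PP^{n-1}$ be the set of lines through $z$ which meet $D_2$. By \eqref{XC}, $\partial U_z$ is smooth and $\bar C(z,\cdot)$ is a CR function on it. By convexity, the complement of $\bar U_z$ is a nonempty union of hyperplanes of $\PP^{n-1}$. It is connected, because for $n\ge3$ any two hyperplanes meet. Hence by the Hartogs--Bochner theorem $C(z,\cdot)|_{\partial U_z}$ has an antiholomorphic extension to $U_z$. We call it $\Phi^+(z,\cdot)$ for $z\in D_1$, and $\Phi^-(z,\cdot)$ for $z\notin\bar D_1$.

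By the Bochner--Martinelli formula, $\Phi^\pm$ are smooth in all variables, up to $\{r=0\}$ and up to $M_1$. Their jump on $M_1$ is $f(z)$, since this holds on $\partial U_z$. The field $\partial_{\bar t}$ commutes with $X_j$ and is tangent to $\{r=0\}$. So $\partial_{\bar t}\Phi^\pm$ is antiholomorphic in $U_z$ and has the boundary values $\partial_{\bar t}C=0$. Thus $\Phi^\pm$ are CR.

On the tangent lines $R=0$, so $C=O(|z|^{-2})$ there. By the maximum principle $\Phi^-=O(|z|^{-2})$. By Cauchy's formula along the lines, $\Phi^-$ is smooth at $z=\infty$.

Finally let $p\in\partial D_2$. By the first equation in \eqref{XC}, $C(p,\cdot)$ is antiholomorphic on the projective space of the lines tangent to $\partial D_2$ at $p$. Hence it is a constant $f_2(p)$, which is smooth in $p$. As $z\to p$, the lines of $\partial U_z$ approach lines tangent at $p$. By the maximum principle, $\Phi^+(z,\cdot)\to f_2(p)$ uniformly. Thus on each line $\Phi^+$ has the smooth boundary values $f_2$, and by Cauchy's formula it is smooth up to $M_2$.
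\end{proof}

For $e\in\C^n$ we write $\bar e\phi=\sum\bar e_k\phi_{\bar z_k}$. If $\phi$ is smooth on $\partial D_i$ and $L$ is a line with direction $v$ which meets $D_i$, we put
$$
g_e[\phi]=\bar e\phi-\frac{\bar e\rho_i}{\bar v\rho_i}\,\bar v\phi\qquad\text{on }L\cap\partial D_i.
$$
As $e$ varies, these are all the tangential Cauchy--Riemann derivatives of $\phi$. The fields $\bar X_j=\partial_{\alpha_j}-\bar t\partial_{\beta_j}$ annihilate $z$ and $\bar z$, and the fields $\partial_{\beta_j}-(\partial_{\bar z_j}\rho_i/\partial_{\bar t}\rho_i)\partial_{\bar t}$ are tangent to $M_i$. Therefore, if $u=\phi(z)$ and $\partial_{\bar t}u=0$ on $M_i$, then
\begin{equation}\label{bdry}
u_\alpha=\bar t\,u_\beta,\qquad u_{\beta_j}=g_{e_j}[\phi]\qquad\text{on }M_i.
\end{equation}

\begin{Cor}\label{identity}
Let $z\in D_2$ and $L=\{z+tv\}$. If $\kappa$ is a linear combination of $1,t,\bar t,|t|^2$, then for every $e$
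$$
\int_{L\cap\partial D_1}\kappa\,g_e[f]\,\frac{dt}t=\int_{L\cap\partial D_2}\kappa\,g_e[f_2]\,\frac{dt}t.
$$
\end{Cor}
\begin{proof}
After an affine change of coordinates, $z=0$, $v=e_1$, and it suffices to take $e=e_j$. Write $\kappa=\kappa_0(t)+\kappa_1(t)\bar t$ with $\kappa_0,\kappa_1$ affine, and put $\Theta^\pm=\kappa_0\Phi^\pm_{\beta_j}+\kappa_1\Phi^\pm_{\alpha_j}$. These functions are holomorphic along $L$, and $\Theta^-=O(1/t)$. By \eqref{bdry}, $\Theta^+-\Theta^-=\kappa g_e[f]$ on the outer curve and $\Theta^+=\kappa g_e[f_2]$ on the inner one. The identity follows from Cauchy's theorem.
\end{proof}

We shall pass to the limit as follows. Let $p\in\partial D_i$, and let $v\ne0$ and $e$ be complex tangent vectors at $p$ with $\bar v\phi(p)=0$. Such a $v$ exists because $n\ge3$. Let $z_\eps\in D_i$ lie on the normal at distance $\eps$ from $p$, and let $L_\eps=\{z_\eps+tv\}$. On the convex curve $L_\eps\cap\partial D_i$, both $|t|$ and $|\bar v\rho_i|$ are comparable to $\sqrt\eps$, while $\bar e\rho_i$ and $\bar v\phi$ are $O(\sqrt\eps)$. Hence for continuous $\kappa$
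\begin{equation}\label{limit}
\lim_{\eps\to0}\frac1{2\pi i}\int_{L_\eps\cap\partial D_i}\kappa\,g_e[\phi]\,\frac{dt}t=\kappa(p)\,\bar e\phi(p).
\end{equation}

\begin{Lem}\label{layer}
Let $\kappa$ be a smooth function on $\partial D_1$ without zeros. Suppose that
$$
J(z,v)=\int_{\{z+tv\}\cap\partial D_1}\kappa\,g_e[f]\,\frac{dt}t
$$
vanishes for all $z\in D_2$ and all $v,e$. Then $f$ is CR.
\end{Lem}
\begin{proof}
Fix $e$ and put $h_k=\kappa\,(\bar ef\,\partial_{\bar z_k}\rho_1-f_{\bar z_k}\,\bar e\rho_1)$. On the curve of integration, $dt/\bar v\rho_1=2i\,\delta(\rho_1)\,dA(t)$. Let $\mu$ be a real analytic function on $\PP^{n-1}$. In polar coordinates with center $z\in D_1$ we get
$$
\int_{\PP^{n-1}}J(z,v)\mu(v)\,dv=c\int_{\partial D_1}\frac{\sum(\bar\zeta_k-\bar z_k)h_k(\zeta)}{|\zeta-z|^{2n}}\,\mu([\zeta-z])\,\frac{dS(\zeta)}{|d\rho_1|}
$$
with a constant $c$. The right side is real analytic in $z\in D_1$, so it vanishes in all of $D_1$. Since $\mu$ is arbitrary, $J(z,v)=0$ for all $z\in D_1$. Now we apply \eqref{limit}.
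\end{proof}

\section{Shock waves}
We consider the equations
\begin{equation}\label{shock}
F_{\alpha_j}=wF_{\beta_j},\qquad w_{\alpha_j}=ww_{\beta_j},\qquad j=2,\dots,n,
\end{equation}
and we put $W=(w,\alpha w+\beta)$. For holomorphic functions of $(\alpha,\beta)$ they have a simple meaning. The second equation gives $W_{\alpha_j}=wW_{\beta_j}$. So the image of $W$ is a germ of smooth hypersurface $Q\subset\C^n$ transversal to the lines $\ell$, and $W=\ell\cap Q$. The first equation says that $F=\phi(W)$ for a holomorphic function $\phi$ on $Q$.

Since the boundaries are only smooth, we need to treat \eqref{shock} algebraically. By a differential field we mean a field with commuting derivations $\partial_{\alpha_j},\partial_{\beta_j}$, which contains the variables $\alpha_j,\beta_j$ and is finitely generated over $\Q$ as a differential field. By Seidenberg's theorem \cite{Se}, every such field is isomorphic to a field of meromorphic functions on a domain of the $(\alpha,\beta)$-space.

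\begin{Def}
A solution $(F,w)$ of \eqref{shock} in a differential field is a ``wave'' with ``speed'' $w$. It is nontrivial if $F_\beta\ne0$. The speed is ``algebraic'' if $W$ satisfies a nontrivial polynomial equation with constant coefficients. A ``splitting'' of an element $\Phi$ of a differential field $\K$ is a representation of $d\Phi$, in a differential extension of $\K$, as the sum of the differentials of at most two nontrivial waves with distinct speeds.
\end{Def}

A speed is algebraic exactly when, for some $d$, all generalized Wronskians of the monomials $W^I$, $|I|\le d$, vanish. So this property does not depend on the ambient field.

We recall Lie's converse of Abel's theorem (see \cite{Gr}). {\em Let $k$ germs of smooth complex curves in the plane meet a line transversally at distinct points, and let each carry a nonzero holomorphic $1$-form. If the pull-backs of these forms to the space of nearby lines add up to zero, then the germs lie in an algebraic curve of degree $k$.}

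\begin{Lem}\label{lie}
For $\Phi\in\K$ one of the following holds.
\begin{itemize}
\item[(I)] All speeds of all splittings of $\Phi$ are algebraic.
\item[(II)] There is a polynomial $\pi\in\K[w]$ of degree at most two, with simple roots, whose roots are exactly the speeds of every splitting of $\Phi$.
\end{itemize}
\end{Lem}
\begin{proof}
Consider two splittings in a common extension of $\K$, and suppose that their sets of speeds differ. We claim that all these speeds are algebraic. Subtract one splitting from the other, combine waves of equal speed, and drop the trivial ones. We get a nonempty relation $\sum dF_i=0$ between nontrivial waves with distinct speeds. By \eqref{shock} it cannot have one or two terms. So it has three or four, and every speed of either splitting occurs in it.

We realize the waves as holomorphic functions near a line $\ell_0$ at which the speeds are distinct and $(F_i)_\beta\ne0$. Let $Q_i$ be the corresponding hypersurfaces. For a generic $e\in\C^{n-1}$, we apply Lie's theorem in the planes parallel to $\ell_0$ and $(0,e)$. It shows that the sections of $Q_i$ by these planes are algebraic. Taking $n-1$ independent vectors $e$, we find that $Q_i$ is the graph of a separately algebraic function. Such a function is algebraic \cite{BM}, and the claim follows.

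Suppose now that (I) fails, and take a splitting with a speed which is not algebraic, in a field $\F$. By the claim it has the same speeds as any other splitting, in any common extension. In characteristic zero, the tensor product over $\K$ of two differential fields is reduced and its minimal primes are differential ideals. Each minimal prime thus gives a common extension. Let $s$ be a coefficient of the monic polynomial $\pi$ whose roots are the speeds of our splitting. Then $s\otimes1-1\otimes s$ lies in all minimal primes of $\F\otimes_\K\F$. So it is zero, and $s\in\K$. This gives (II).
\end{proof}

Now let $w(z,\ell)$ be a holomorphic solution of the second equation in \eqref{shock} near a point of $M$, with $d_zw\ne0$. It defines two families of hypersurfaces in $\C^n$: the images $Q_z$ of $W(z,\cdot)$, and the level sets of $w(\cdot,\ell)$. We say that $w$ is {\em of algebraic type} if all members of one of these families are algebraic. For a fixed degree, this amounts to the vanishing of the Wronskians of monomials along the hypersurfaces. By Baire's theorem it therefore suffices to check the property at the points of an open subset of $M$, and it is preserved by analytic continuation.

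We call an open part of a real hypersurface {\em algebraic} if it lies in the zero set of a nonzero real polynomial.

\begin{Lem}\label{segre}
Let $w$ be a CR function on one side of $M_i$ near $(p,L)\in M_i$, smooth up to $M_i$, and equal to $\bar t$ on $M_i$. Then $w$ extends holomorphically to a neighborhood of $(p,L)$ and satisfies the second equation in \eqref{shock}. If $w$ is of algebraic type, then $\partial D_i$ is algebraic near $p$.
\end{Lem}
\begin{proof}
The equation follows from \eqref{bdry} and boundary uniqueness. On each line, $\bar w$ is an antiholomorphic local diffeomorphism which fixes the boundary curve pointwise. So it maps the given side to the other side, where $\overline{\bar w^{-1}}$ extends $w$ holomorphically in $t$. The extension is smooth, since $\partial_{\bar t}$ is transversal to $M_i$. It is CR, since $X_jw$ is holomorphic in $t$ and vanishes on one side. Hence $w$ extends holomorphically.

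It follows that $\partial D_i$, given by $w=\bar z_1$, is real analytic near $p$. Let $X\subset\C^n_z\times\C^n_\xi$ be its complexification. We have $(z,W)\in X$, because this holds on $M_i$. Thus our two families consist of the Segre varieties
$$
Q_z=\{\xi:(z,\xi)\in X\},\qquad Q^\xi=\{z:(z,\xi)\in X\}.
$$
They are conjugate to each other, so if one family is algebraic, then both are. We must show that $X$ is then algebraic.

Write $Q_z$ as a graph $\xi_n=h(z,\xi_1,\dots,\xi_{n-1})$. For generic $z$, let $\sum c_I(z)\xi^I=0$ be its irreducible equation, of degree $d$, with one fixed coefficient equal to $1$. By Cramer's rule, the $c_I(z)$ are rational functions of $\xi\in Q_z$ and of finitely many $\xi$-derivatives of $h$. By symmetry, $X$ is also defined near a generic point $(z^0,\xi^0)$ by the equation $\sum\overline{c_I(\bar\xi)}\,z^I=0$, which is polynomial in $z$. We compute the derivatives of $h$ from this equation by implicit differentiation, and obtain
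$$
c_I(z)=P_I(z,\xi)/P_*(z,\xi)\quad\text{on }X\text{ near }(z^0,\xi^0).
$$
Here $P_I,P_*$ are holomorphic in $\xi$ and polynomial in $z$ of degree at most some $m\ge1$, and $P_*(z^0,\xi^0)\ne0$.

Let $u(z)$ be a polynomial of degree at most $N$ in $z$ and the $c_I(z)$. On each $Q^\xi$ through $z^0$, the function $P_*^Nu$ is the restriction of a polynomial of degree at most $(m+1)N$. If $u$ vanishes at $z^0$ to order greater than $d(m+1)N$, then by B\'ezout's theorem it vanishes on all these $Q^\xi$. Since the Levi form is nondegenerate, their union has interior points, so $u\equiv0$. Hence the functions $u$ form a space of dimension $O(N^n)$. Therefore the $c_I$ are algebraic functions of $z$, and $X$ is algebraic.
\end{proof}

\section{The main result}
\begin{Thm}\label{main}
Let $D_2\subset\subset D_1$ be bounded strongly convex domains of $\C^n$, $n\ge3$, with smooth boundaries. Let $f\in C^\infty(\partial D_1)$ satisfy the Morera condition \eqref{morera} for every complex line tangent to $\partial D_2$. Then $f$ extends holomorphically to $D_1$, smoothly up to the boundary, in each of the following cases:
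\begin{itemize}
\item[(a)] $\partial D_2$ is not algebraic;
\item[(b)] no nonempty open part of $\partial D_1$ is algebraic;
\item[(c)] $D_1$ or $D_2$ is a ball;
\item[(d)] $\partial D_1$ is a real ellipsoid and $n\ge4$, or $\partial D_1$ is algebraic of degree $d$ and $n\ge3+\lfloor(d+1)^2/4\rfloor$.
\end{itemize}
\end{Thm}

\begin{Rem}
The assumption $n\ge3$ is necessary, by the examples in \cite{GS}. For concentric balls, convolution over the unitary group reduces continuous functions to smooth ones, so (c) contains the theorem of \cite{BCPZ} on tangent lines.
\end{Rem}

\begin{proof}
By the Hartogs--Bochner theorem it suffices to prove that $f$ is CR. We suppose that it is not, and show that none of (a)--(d) holds. By Corollary~\ref{identity} with $\kappa=1$ and Lemma~\ref{layer}, $f_2$ is not CR either.

If $D_2$ is the ball $|z-c|<s$, then $\kappa=|z-c|^2-s^2$ is admissible in Corollary~\ref{identity} on every line. It vanishes on $\partial D_2$ and has no zeros on $\partial D_1$. So $f$ is CR by Lemma~\ref{layer}, a contradiction.

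For $p\in\partial D_2$, let $\Pi_p$ be the projective space of complex tangent directions $v$ with $\bar vf_2(p)=0$. Its dimension is at least $n-3$. Suppose that for some $v\in\Pi_p$ the line $\{p+tv\}$ meets $\partial D_1$ in a circle $\kappa(t)=|t-c|^2-s^2=0$. We apply Corollary~\ref{identity} with this $\kappa$ to the parallel lines $L_\eps$. The left side tends to $0$. By \eqref{limit}, the right side tends to $2\pi i\,\kappa(0)\,\bar ef_2(p)$ for every complex tangent $e$. Since $\kappa(0)\ne0$, the function $f_2$ is CR at $p$. It is thus enough to find such circular sections for a dense set of points $p$.

If $D_1$ is a ball, then every section is circular. If $\partial D_1$ is an ellipsoid, then the section is circular when one holomorphic quadratic form vanishes at $v$. This can be achieved in $\Pi_p$ for $n\ge4$.

Now let $\partial D_1\subset\{q=0\}$, where $q$ is a square-free real polynomial of degree at most $d$. For a dense set of points $p\in\partial D_2$, either $q(p)\ne0$, or $\{q=0\}$ coincides with $\partial D_2$ near $p$. In both cases no line tangent at $p$ lies in $\{q=0\}$. Write $q(p+tv)=\sum q_{ij}(v)t^i\bar t^j$. The coefficients with $i>j$ form a continuous section over $\Pi_p$ of the bundle $\bigoplus\mathcal O(i-j)$, whose rank is $\lfloor(d+1)^2/4\rfloor$. Under (d) this bundle has nonzero Euler class, so the section vanishes at some $v$. Then $q(p+tv)$ is a nonzero polynomial in $|t|^2$, and the section of $\partial D_1$ is a circle. This excludes (c) and (d).

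We turn to (a) and (b). Since $f_2$ is not CR, \eqref{bdry} shows that $\Phi^+_\beta\not\equiv0$ and that $\Phi^+_\alpha=\bar t\,\Phi^+_\beta$ on $M_2$. By boundary uniqueness, the two vectors are proportional throughout $M^+$:
$$
\Phi^+_\alpha=w_2\Phi^+_\beta.
$$
Where $\Phi^+_\beta\ne0$, the function $w_2$ is smooth and CR, and it equals $\bar t$ on $M_2$. By Lemma~\ref{segre}, $(\Phi^+,w_2)$ satisfies \eqref{shock}. We denote the corresponding point by $W_2$. Locally we can thus write $\Phi^+=\phi_z(W_2)$ with $W_2=\ell\cap Q_z$, where $Q_z$ and $\phi_z$ depend holomorphically on $z$.

\begin{Lem}\label{reach}
There is a point of $M_1$ at which $\Phi^+_\beta\ne0$ and $\overline{W_2}\in D_2$.
\end{Lem}
\begin{proof}
Near a point of $M_2$ where $\Phi_\beta^+\ne0$, the map $\overline{W_2}$ reflects each line in its boundary curve. So there is an interior point $(z^0,L)$ of $M^+$ at which $\Phi_\beta^+\ne0$ and $p:=\overline{W_2}\in D_2$. Choose a vector $e$ tangent to $Q_{z^0}$ at $\bar p$ with $d\phi_{z^0}(e)\ne0$. Let $\partial_e$ be the holomorphic vector field on $G$ given by translation in the direction $e$. Then $\partial_eW_2=e$ exactly when $e$ is tangent to $Q_z$ at $W_2$, and in that case $\partial_e\Phi^+=d\phi_z(e)$.

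For $z\in\bar D_1\setminus D_2$, let $L_z$ be the line through $z$ and $p$, and put $u(z)=\partial_e\Phi^+(z,L_z)$. Let $E$ be the set of $z$ such that at $(z,L_z)$
$$
\Phi^+_\beta\ne0,\qquad W_2=\bar p,\qquad\partial_eW_2=e.
$$
These conditions do not depend on the chart. We have $z^0\in E$ and $u(z^0)\ne0$. The set $E\cap\{|u|\ge|u(z^0)|\}$ is compact, since $u\ne0$ implies $\Phi^+_\beta\ne0$. Among its points of maximal $|u|$, take one of maximal $|z|$.

This point is not on $\partial D_2$, where $W_2=\bar z$. Near a point of $E$ in $D_1\setminus\bar D_2$, the set $E$ is given by the two holomorphic conditions $\bar p\in Q_z$ and $e\in T_{\bar p}Q_z$. There it is an analytic set of dimension at least $n-2\ge1$, on which $u=d\phi_z(e)$ is holomorphic. By the maximum principle, our point must lie on $\partial D_1$.
\end{proof}

Next we split $\Phi^-$. We extend $\Phi^\pm$ smoothly across $M_1$. We also choose a smooth function $w_1$ such that $w_1=\bar t$ on $M_1$ and $\partial_{\bar t}w_1$ is flat on $M_1$. Recall that $\partial_{\bar t}$ is transversal to $M_1$. So if $\partial_{\bar t}u$ is flat on $M_1$ and $u$ vanishes on an open part of $M_1$, then $u$ is flat there. Applied to $u=X_jw_1$, this shows that $w_1$ is CR to infinite order on $M_1$. Together with \eqref{bdry}, it also shows that
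$$
F_1=\Phi^--\Phi^+,
$$
which equals $-f(z)$ on $M_1$, satisfies \eqref{shock} with $w=w_1$ to infinite order on $M_1$.

Consider the countable ring generated over $\Q$ by $\alpha,\beta$ and all $(\alpha,\beta)$-derivatives of $\Phi^+,\Phi^-,w_1$. We call $x\in M_1$ {\em generic} if it lies in our chart and every element of this ring which vanishes at $x$ vanishes on $M_1$ near $x$. By Baire's theorem the generic points are dense. For generic $x$, the elements vanishing at $x$ are flat on $M_1$ near $x$, so they form a prime differential ideal. The fraction field $\F_x$ of the quotient is a differential field. Its elements are germs at $x$ of smooth functions, modulo those flat on $M_1$, and a nonzero element does not vanish at $x$.

Let $\K$ be the differential field of meromorphic functions on $M^-$ generated by $\alpha,\beta,\Phi^-$. By boundary uniqueness, $\K$ embeds in every $\F_x$, and $\Phi^+_\beta\ne0$ in $\F_x$. Thus in $\F_x$
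\begin{equation}\label{split}
\Phi^-=F_1+\Phi^+
\end{equation}
is a sum of two waves with speeds $w_1$ and $w_2$. The second wave is nontrivial. By \eqref{bdry}, the first is nontrivial when $f$ is not CR at the point below $x$. If $w_1\ne w_2$, then \eqref{split} is a splitting, once we drop $F_1$ in case it is trivial.

We apply Lemma~\ref{lie} to $\Phi^-\in\K$. In case (II) we clear denominators, so that the coefficients of $\pi$ are polynomials in $\alpha,\beta$ and the derivatives of $\Phi^-$.

\begin{Pro}\label{level}
In case (II), let $w$ be a holomorphic root of $\pi$ near an interior point of $M^-$. Suppose that $w$ satisfies the second equation in \eqref{shock}, and that $w_t\ne0$ and $\overline W\in D_2$ at this point. Then $w$ is of algebraic type.
\end{Pro}
\begin{proof}
The coefficients of $\pi$ are holomorphic near the interior of $M^-$, including the points with $z$ at infinity, except for poles along the lines outside our chart. Let $p\in D_2$ and $z\in\PP^n\setminus\bar D_1$. The line $L_z$ through $z$ and $p$ meets $D_2$. Hence
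$$
h_p(z,\ell)=\pi(z,\ell;\bar p_1)
$$
is defined for the lines $\ell$ through $\bar p$ which are close to $\bar L_z$. The set $E_p$ of those $z$ for which $h_p(z,\cdot)\equiv0$ is a closed analytic subset of $\PP^n\setminus\bar D_1$. Since $\pi\ne0$, it is a proper subset for $p$ in a dense open subset of $D_2$. The map $\overline W:M\to\C^n$ is open near the given point. So for an open set of $(z^0,L^0)\in M^-$, the point $p=\overline W(z^0,\ell^0)$ lies in this dense open subset.

Let $S$ be the germ at $z^0$ of the level set $\{z:W(z,\ell^0)=\bar p\}$. If $z\in S$, then $\bar p\in Q_z$. So $W(z,\ell)=\bar p$ for all $\ell$ through $\bar p$ near $\ell^0$, and $z\in E_p$. Thus $S$ lies in an irreducible component $S'$ of $E_p$ of dimension $n-1$. Since $D_1$ is convex, $S'\cap\C^n$ is unbounded, by the maximum principle.

By Rothstein's theorem \cite{Ro}, an analytic set of pure dimension at least two in the complement of a closed ball extends to $\C^n$. Hence the part of $S'$ outside a large ball extends to an analytic hypersurface of $\PP^n$, which is algebraic by Chow's theorem. It contains $S'$, because $S'$ is irreducible. So $S$ is algebraic.
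\end{proof}

\noindent{\it End of proof of Theorem~\ref{main}.}

We first exclude (a). By Lemma~\ref{reach} there is a generic point $x$ at which $\overline{W_2}\in D_2$. Since $\overline{W_1}=z\in\partial D_1$ at $x$, we have $w_1\ne w_2$ in $\F_x$. So $w_2$ is a speed of a splitting.
\begin{itemize}
\item In case (I), the Wronskians of the monomials $W_2^I$ of some bounded degree vanish on $M_1$ near $x$. By boundary uniqueness they vanish on $M^+$. So $w_2$ is of algebraic type.
\item In case (II), $w_2$ is a simple root of $\pi$ on $M_1$ near $x$, and the leading coefficient of $\pi$ does not vanish at $x$. This root continues into $M^-$ as a smooth CR function. Hence $w_2$ extends across $M_1$ near $x$ as a CR function, and thus holomorphically. At nearby points of $M^-$ we still have $\overline{W_2}\in D_2$. By Proposition~\ref{level}, $w_2$ is again of algebraic type.
\end{itemize}
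By Lemma~\ref{segre}, an open part of $\partial D_2$ lies in a set $\{q(z,\bar z)=0\}$, where $q\ne0$ is a real polynomial. By boundary uniqueness,
\begin{equation}\label{qW}
q(z,W_2)=0\quad\text{on }M^+.
\end{equation}
Since $\Phi^+_\beta\ne0$ on a dense subset of $M_2$, all of $\partial D_2$ lies in $\{q=0\}$. This excludes (a).

Finally, suppose that (b) holds. Then $w_1\ne w_2$ at every generic point, for otherwise $q(z,\bar z)$ would vanish on an open part of $\partial D_1$ by \eqref{qW}. Since $f$ is not CR, we can choose a generic point $x$ at which $F_1$ is nontrivial.
\begin{itemize}
\item In case (I), let $P(W_1)=\sum c_IW_1^I=0$ be an equation of least degree whose coefficients are constants of $\F_x$. Then $w_1$ is a simple root of $P(w,\alpha w+\beta)$. Indeed, otherwise differentiation in $\beta$ would show that all partial derivatives of $P$ vanish at $W_1$. On $M_1$, the $c_I$ are annihilated by $\partial_{\bar t}$, $X_j$, $\partial_{\alpha_j}$ and $\partial_{\beta_j}$. So they depend only on $z$, and they are CR functions on an open part of $\partial D_1$. By Lewy's theorem they extend holomorphically into $D_1$. Solving $\sum c_I(z)W^I=0$ for $w$, we obtain a CR function on the inner side of $M_1$ which equals $\bar t$ on $M_1$. It is of algebraic type, and Lemma~\ref{segre} contradicts (b).

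\item In case (II), $\pi$ has degree two, so its roots are $w_1$ and $w_2$ at every generic point. Near each such point these continue into $M^-$ as CR roots of $\pi$. The second satisfies $q(z,W)=0$ by \eqref{qW}, and the first does not by (b). Hence the remainder of $q(z,w,\alpha w+\beta)$ modulo $\pi$ has degree exactly one in $w$, and it determines the second root. The first root is then a quotient $A/B$ of fixed polynomials in $z,\alpha,\beta$ and the coefficients of $\pi$. By the density of generic points, $A=\bar tB$ on all of $M_1$ in our chart.

Take a line $L$ meeting $D_2$ on which $B\not\equiv0$, and a point $p\in L\cap D_2$. If $A/B$ omitted a neighborhood of $\bar p_1$ on $L\setminus\bar D_1$, then $1/(A/B-\bar p_1)$ would be a bounded holomorphic function there. Its boundary values would be $1/(\bar t-\bar p_1)$ almost everywhere, and hence everywhere. These have winding number $+1$, which is impossible for a function holomorphic outside the curve and at infinity. So $w=A/B$ has $\overline W\in D_2$ on a nonempty open subset of $M^-$. By Proposition~\ref{level} it is of algebraic type. Lemma~\ref{segre}, applied at $x$, again contradicts (b).
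\end{itemize}
This excludes (b) and completes the proof.
\end{proof}

\begin{Rem}\label{open}
The theorem leaves open the pairs for which $\partial D_2$ is algebraic, an open part of $\partial D_1$ is algebraic, and neither (c) nor (d) applies. For real analytic boundaries, the only possible exceptions are thus pairs of algebraic hypersurfaces in which $\partial D_1$ has degree $d$ with $(d+1)^2>4(n-3)$. We know of no exception for $n\ge3$. We also do not know whether the theorem holds for continuous $f$, since the construction of the fields $\F_x$ uses derivatives of all orders on $M_1$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{A1}{\bf M. L. Agranovsky}--- Propagation of boundary CR foliations and Morera type theorems for manifolds with attached analytic discs. {\em Adv. Math.} {\bf 211} (2007), 284--326

\bibitem{A2}{\bf M. L. Agranovsky}--- Parametric argument principle and its applications to CR functions and manifolds. arXiv:1401.2050

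\bibitem{AS}{\bf M. L. Agranovsky, A. M. Semenov}--- Boundary analogues of the Hartogs theorem. {\em Siberian Math. J.} {\bf 32} (1991), 137--139

\bibitem{BTZ}{\bf L. Baracco, A. Tumanov, G. Zampieri}--- Extremal discs and the holomorphic extension from convex hypersurfaces. {\em Ark. Mat.} {\bf 45} (2007), 1--13

\bibitem{BCPZ}{\bf C. Berenstein, D. C. Chang, D. Pascuas, L. Zalcman}--- Variations on the theorem of Morera. {\em Contemp. Math.} {\bf 137} (1992), 63--78

\bibitem{BM}{\bf S. Bochner, W. T. Martin}--- Several complex variables. {\em Princeton Univ. Press} (1948)

\bibitem{BP}{\bf A. Boggess, J. C. Polking}--- Holomorphic extension of CR functions. {\em Duke Math. J.} {\bf 49} (1982), 757--784

\bibitem{D}{\bf T.-C. Dinh}--- Conjecture de Globevnik--Stout et th\'eor\`eme de Morera pour une cha\^{\i}ne holomorphe. {\em Ann. Fac. Sci. Toulouse Math.} {\bf 8} (1999), 235--257

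\bibitem{DH}{\bf P. Dolbeault, G. Henkin}--- Cha\^{\i}nes holomorphes de bord donn\'e dans $\C\PP^n$. {\em Bull. Soc. Math. France} {\bf 125} (1997), 383--445

\bibitem{GS}{\bf J. Globevnik, E. L. Stout}--- Boundary Morera theorems for holomorphic functions of several complex variables. {\em Duke Math. J.} {\bf 64} (1991), 571--615

\bibitem{Gr}{\bf P. A. Griffiths}--- Variations on a theorem of Abel. {\em Invent. Math.} {\bf 35} (1976), 321--390

\bibitem{HM}{\bf G. Henkin, V. Michel}--- On the explicit reconstruction of a Riemann surface from its Dirichlet--Neumann operator. {\em Geom. Funct. Anal.} {\bf 17} (2007), 116--155

\bibitem{KM}{\bf A. M. Kytmanov, S. G. Myslivets}--- Multidimensional integral representations. {\em Springer} (2015)

\bibitem{Ro}{\bf W. Rothstein}--- Zur Theorie der analytischen Mannigfaltigkeiten im Raume von $n$ komplexen Ver\"anderlichen. {\em Math. Ann.} {\bf 129} (1955), 96--138

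\bibitem{R}{\bf W. Rudin}--- Function theory in the unit ball of $\C^n$. {\em Springer} (1980)

\bibitem{Se}{\bf A. Seidenberg}--- Abstract differential algebra and the analytic case, I, II. {\em Proc. Amer. Math. Soc.} {\bf 9} (1958), 159--164; {\bf 23} (1969), 689--691

\bibitem{S}{\bf E. L. Stout}--- The boundary values of holomorphic functions of several complex variables. {\em Duke Math. J.} {\bf 44} (1977), 105--108

\bibitem{T}{\bf A. Tumanov}--- A Morera type theorem in the strip. {\em Math. Res. Lett.} {\bf 11} (2004), 23--29

\bibitem{W}{\bf S. M. Webster}--- On the mapping problem for algebraic real hypersurfaces. {\em Invent. Math.} {\bf 43} (1977), 53--68

\end{thebibliography}
\end{document}
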